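\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}[prop]{Fact}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\uhr}{\upharpoonright}

\title{Unavoidable odd cycles in subgraphs of uncountably chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35. Secondary 05C63, 05C15, 03E05.}
\keywords{Uncountable chromatic number, odd girth, Erd\H{o}s--Hajnal problem, iterated forcing}

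\begin{document}

\begin{abstract}
Erd\H{o}s and Hajnal asked whether a large enough chromatic number guarantees a subgraph of prescribed infinite chromatic number without short odd cycles. The answer is known to be positive for countable chromatic number. We prove that it is consistently negative for all uncountable chromatic numbers. In our model, for every odd $g\geq 5$, there are graphs of odd girth $g$ and arbitrarily large chromatic number in which every subgraph without a $g$-cycle is countably chromatic. In particular, there are triangle-free graphs of arbitrarily large chromatic number whose pentagon-free subgraphs are all countably chromatic. No large cardinals are used.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Erd\H{o}s and Hajnal \cite{EH} determines which short cycles an uncountably chromatic graph can omit. Its first part extends the triangle-free construction of Erd\H{o}s and Rado \cite{ER}.

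\begin{fact}\label{eh_fact}
\begin{enumerate}
\item For every infinite cardinal $\mf m$ and every $r<\omega$, there is a graph of chromatic number $\mf m$ with no odd cycle of length at most $r$.
\item Every uncountably chromatic graph contains $K_{n,n}$ for all $n<\omega$, and so it contains all even cycles.
\end{enumerate}
\end{fact}

Erd\H{o}s and Hajnal went on to ask whether graphs as in (1) occur inside \emph{every} graph of large chromatic number (see \cite[Problem 740]{Bloom} and the introductions of \cite{KS,Steiner}).

\begin{prob}[Erd\H{o}s--Hajnal]\label{eh_prob}
Given an infinite cardinal $\mf m$ and $r<\omega$, is there a cardinal $f_r(\mf m)$ such that every graph of chromatic number at least $f_r(\mf m)$ has a subgraph of chromatic number $\mf m$ with no odd cycle of length at most $r$?
\end{prob}

For $\mf m=\aleph_0$ the answer is positive, with $f_r(\aleph_0)=\aleph_0$. This was proved by R\"odl \cite{Rodl} for triangles and recently by Steiner \cite{Steiner} for all $r$. Both deduce it from the corresponding statement for finite graphs. The finite statement with girth in place of odd girth was refuted by Kohlmeyer and Kruer (see \cite{NW}).

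For uncountable $\mf m$, the strongest form of the conjecture was that one can take $f_r(\mf m)=\mf m$. Komj\'ath and Shelah \cite{KS} showed that this may fail, by forcing a graph of chromatic number $\aleph_1$ whose triangle-free subgraphs are countably chromatic. A single example of this kind only raises the threshold, and leaves open whether a threshold exists. In this direction, Lambie-Hanson and Soukup \cite[Problem 5.9]{LS} asked whether a graph of strongly inaccessible chromatic number must have triangle-free subgraphs of all smaller sizes of chromatic number.

We show that, consistently, no threshold exists as soon as pentagons are excluded. In fact, one cannot raise the odd girth even by one step.

\begin{dfn}
Let $g\geq 3$ be odd. A graph is \emph{$g$-persistent} if it has no odd cycle of length less than $g$, and each of its subgraphs without a $g$-cycle is countably chromatic.
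\end{dfn}

\begin{thm}\label{global_thm}
If ZFC is consistent, then so is ZFC together with the following statement: for every odd $g\geq 5$, there are $g$-persistent graphs of arbitrarily large chromatic number.
\end{thm}

In the model that we construct,
\begin{itemize}
\item $f_r(\mf m)$ does not exist for any $r\geq 5$ and any uncountable $\mf m$;
\item there are triangle-free graphs of arbitrarily large chromatic number in which every uncountably chromatic subgraph has cycles of all lengths $\ell\geq 4$;
\item for every strongly inaccessible $\kappa$, there is a graph of chromatic number $\kappa$ whose pentagon-free subgraphs are countably chromatic.
\end{itemize}
The last item is a consistent negative answer to the pentagon version of the question from \cite{LS}. We do not settle the case in which only triangles are excluded. Section \ref{problem_section} explains why that case needs a different kind of example.

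Theorem \ref{global_thm} is obtained by iterating the following local result.

\begin{thm}\label{local_thm}
Suppose that $g\geq 5$ is odd and $\theta$ is an uncountable regular cardinal with $\theta^{<\theta}=\theta$ and $2^{\theta^+}=\theta^{++}$. Then there is a cardinal-preserving, $\theta$-strategically closed poset of size $\theta^{++}$ that adds a $g$-persistent graph of size and chromatic number $\theta^+$.
\end{thm}

The outline of the proof comes from \cite{KS}: add a generic graph, and then add a countable colouring of each subgraph that omits the cycle. Two difficulties appear when $\theta$ is large. First, the conditions are uncountable but the colourings have only countably many colours, so a new vertex may see every colour among its old neighbours. In Section \ref{piece_section} we define an order on small graphs under which colourings always extend. The idea of keeping the colours in each neighbourhood bounded is borrowed from Rinot's work \cite{Rinot} on incompactness of the chromatic number. The iteration is defined in Section \ref{iteration_section}.

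Second, we must show that all these colourings together do not lower the chromatic number of the whole graph. This is done in Section \ref{chromatic_section}. We repeatedly join one vertex to a twin of itself, and show that if every attempt is blocked by one of the colourings, then some subgraph being coloured contains a $g$-cycle. The twins come from a reflection argument of the kind used for Specker graphs and in \cite[Section 3]{LS}. The repetition is modelled on the end-homogeneous sequences in the proof of the Erd\H{o}s--Rado theorem. In Section \ref{global_section}, we prove Theorem \ref{global_thm} and the consequences listed above.

Our set-theoretic notation is standard, and stronger conditions are smaller. Subgraphs need not be induced, and we often identify a subgraph with its set of edges. We write $xy$ for the edge $\{x,y\}$. A graph is \emph{countably chromatic} if $\chi(G)\leq\aleph_0$. A poset is \emph{$\theta$-strategically closed} if, in the game where two players build a decreasing sequence of conditions, the player who moves at even and limit stages has a strategy allowing her to move at every such stage below $\theta$.

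\section{Pieces and graded colourings}\label{piece_section}

Until the end of Section \ref{chromatic_section}, fix $g=2k+1$ with $k\geq 2$, and fix $\theta$ as in Theorem \ref{local_thm}. Let $\lambda=\theta^+$, and note that $\lambda^{<\theta}=\lambda$.

The vertex set of our graph will be the set $W$ of increasing $k$-tuples $x=(x_0,\dots,x_{k-1})$ of ordinals below $\lambda$. For $x,y\in W$, write $x\lhd y$ if
\[
 y_0<x_0<y_1<x_1<\dots<y_{k-2}<x_{k-2}<x_{k-1}<y_{k-1}.
\]
Thus the coordinates alternate, except that the last pair is reversed. For $k=2$, this says that the interval $x$ is nested inside the interval $y$. The following is read off from the displayed pattern.

\begin{obs}\label{pattern_obs}
Suppose that $x\lhd y$.
\begin{enumerate}
\item $y_0<x_0$ and $x_{k-1}<y_{k-1}$.
\item For every ordinal $\varepsilon$, the numbers of coordinates of $x$ and of $y$ below $\varepsilon$ differ by at most one.
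\end{enumerate}
\end{obs}

\begin{dfn}
A \emph{piece} is a countably chromatic graph $a=(V_a,E_a)$ such that $V_a\in[W]^{<\theta}$, the endpoints of each edge are $\lhd$-comparable, and $a$ has no odd cycle of length less than $g$.
\end{dfn}

If $xy$ is an edge and $x\lhd y$, then we write $x\to y$ and call $x$ a \emph{lower neighbour} of $y$. The \emph{cone} $a[y]$ consists of $y$ and all $x\in V_a$ from which there is a directed path $x\to\dots\to y$ in $a$.

\begin{dfn}
For pieces $a$ and $b$, we say that $b$ \emph{extends} $a$, and write $b\leq a$, if the following hold.
\begin{enumerate}[(E1)]
\item $a$ is an induced subgraph of $b$, and $b[y]\cap V_a=a[y]$ for all $y\in V_a$.
\item For every $x\in V_b$, there is a finite $F\subseteq V_a$ with $b[x]\cap V_a\subseteq\bigcup_{y\in F}a[y]$.
\item If $x\in V_b\setminus V_a$ and $x\in b[y]$ for some $y\in V_a$, then $x$ has only finitely many neighbours in $V_a$.
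\end{enumerate}
\end{dfn}

This relation is transitive. Indeed, suppose that $b'\leq b\leq a$. Clause (E1) for $b'$ and $a$ is clear, and (E2) follows by applying (E2) twice. For (E3), let $x\in b'[y]\setminus V_a$ with $y\in V_a$. If $x\in V_b$, then $x\in b[y]$ and we use $b\leq a$. If $x\notin V_b$, then $x$ has only finitely many neighbours even in $V_b$.

\begin{dfn}
A \emph{graded colouring} of a piece $a$ is a function $c=(h,d):V_a\to\omega\times\omega$ such that $h(x)\leq h(y)$ whenever $x\to y$ in $a$. An edge $xy$ is \emph{$c$-monochromatic} if $c(x)=c(y)$.
\end{dfn}

A graded colouring need not be proper. Every piece has a proper one, with $h$ constantly $0$. The order on pieces was chosen to make the next lemma true.

\begin{lem}\label{extension_lem}
If $b\leq a$, then every graded colouring of $a$ extends to a graded colouring of $b$ for which no edge in $E_b\setminus E_a$ is monochromatic.
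\end{lem}

\begin{proof}
Let $(h,d)$ be a graded colouring of $a$. Call the vertices of $a$ \emph{old} and the other vertices of $b$ \emph{new}. A new vertex is \emph{covered} if it lies in $b[y]$ for some old $y$. For a new vertex $x$, let
\[
 m(x)=\sup\{h(y)\mid y\in b[x]\cap V_a\},
\]
where $\sup\emptyset=0$. This is finite by (E2). Put $h(x)=m(x)$ if $x$ is covered, and $h(x)=m(x)+1$ otherwise.

We check that $h(x)\leq h(y)$ for each edge $x\to y$ with a new endpoint. If only $y$ is new, then $h(x)\leq m(y)\leq h(y)$. If only $x$ is new, then $x$ is covered and $b[x]\cap V_a\subseteq a[y]$ by (E1), so $h(x)=m(x)\leq h(y)$. If both are new, then $m(x)\leq m(y)$, and $x$ is covered whenever $y$ is.

Each new vertex $x$ has only finitely many old neighbours $y$ with $h(y)=h(x)$. If $x$ is covered, this follows from (E3). If not, then every old neighbour $y$ of $x$ is a lower neighbour, so $h(y)\leq m(x)<h(x)$.

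Now fix a proper colouring $\varphi:V_b\to\omega$ and pairwise disjoint infinite sets $I_n\subseteq\omega$ for $n<\omega$. For each new $x$, choose $d(x)\in I_{\varphi(x)}$ different from $d(y)$ for those finitely many $y$. Then no edge with a new endpoint is monochromatic. Since $a$ is induced in $b$, these are exactly the edges in $E_b\setminus E_a$.
\end{proof}

A decreasing sequence of pieces is \emph{continuous} if each term with a limit index is the union of the earlier terms.

\begin{lem}\label{union_lem}
Let $\gamma<\theta$ be a limit ordinal and let $\langle a_i\mid i<\gamma\rangle$ be a continuous decreasing sequence of pieces. Then $a=\bigcup_{i<\gamma}a_i$ is a piece extending every $a_i$.
\end{lem}

\begin{proof}
Clearly $|V_a|<\theta$, and $a$ has no odd cycle of length less than $g$. Start with a proper graded colouring of $a_0$, apply Lemma \ref{extension_lem} at successor stages, and take unions at limit stages. The result is a proper countable colouring of $a$, so $a$ is a piece.

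Each $a_j$ is induced in $a$. As paths are finite, $a[x]\cap V_{a_j}=a_j[x]$ for all $x\in V_{a_j}$. Hence each instance of (E1)--(E3) for $a$ and $a_i$ follows from the same instance for $a_j$ and $a_i$, where $j\geq i$ is large enough that $a_j$ contains the vertices in question.
\end{proof}

\section{Colouring the subgraphs without $g$-cycles}\label{iteration_section}

We define posets $\bb P_\alpha$ for $\alpha\leq\lambda^+$ by recursion. Each condition contains a piece, and $\dot G$ names the union of the pieces that occur in the generic filter. For each $\xi<\lambda^+$, we also choose a $\bb P_\xi$-name $\dot H_\xi$ that is forced to be a set of edges of $\dot G$ containing no $g$-cycle. The choice is specified after Lemma \ref{basic_lem}, and matters only for Corollary \ref{persistent_cor}.

\begin{dfn}
A condition in $\bb P_\alpha$ is a pair $p=(a^p,\langle c^p_\xi\mid\xi\in S^p\rangle)$ such that
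\begin{enumerate}[(P1)]
\item $a^p$ is a piece and $S^p\in[\alpha]^{<\theta}$;
\item each $c^p_\xi$ is a graded colouring of $a^p$;
\item for each $\xi\in S^p$, the pair $p\uhr\xi=(a^p,\langle c^p_\eta\mid\eta\in S^p\cap\xi\rangle)$ belongs to $\bb P_\xi$ and forces that no $c^p_\xi$-monochromatic edge of $a^p$ is in $\dot H_\xi$.
\end{enumerate}
We let $q\leq p$ if $a^q\leq a^p$, $S^q\supseteq S^p$, and $c^q_\xi\supseteq c^p_\xi$ for all $\xi\in S^p$. We write $V^p$ for the vertex set of $a^p$.
\end{dfn}

For $\beta\leq\alpha$ and $p\in\bb P_\alpha$, we have $\bb P_\beta\subseteq\bb P_\alpha$ and $p\uhr\beta\in\bb P_\beta$. The \emph{union} of a decreasing sequence of conditions is formed by taking the union of the pieces, of the sets $S^p$, and of the colourings at each coordinate. Continuity is defined as for pieces.

\begin{lem}\label{basic_lem}
Let $\beta\leq\alpha\leq\lambda^+$.
\begin{enumerate}
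\item If $p\in\bb P_\alpha$, $r\in\bb P_\beta$ and $r\leq p\uhr\beta$, then there is $q\leq p$ in $\bb P_\alpha$ with $q\uhr\beta=r$. Hence $\bb P_\beta$ is a complete suborder of $\bb P_\alpha$.
\item For $x\in W$ and $\xi<\alpha$, the sets $\{p\mid x\in V^p\}$ and $\{p\mid\xi\in S^p\}$ are dense in $\bb P_\alpha$.
\item The union of a continuous decreasing sequence in $\bb P_\alpha$ of limit length less than $\theta$ is a condition extending every term. Hence $\bb P_\alpha$ is $\theta$-strategically closed, and the intersection of fewer than $\theta$ dense open sets is dense.
\item $\bb P_\alpha$ has the $\lambda^+$-cc, and $|\bb P_\alpha|\leq\lambda$ if $\alpha<\lambda^+$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part we describe a pair satisfying (P1) and (P2). Clause (P3) is then verified by induction on the coordinate $\xi$, the point being that the restriction of the new pair to $\xi$ extends the restrictions of the conditions from which it was built.

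(1) Let $q$ agree with $r$ below $\beta$, so $a^q=a^r$. For $\xi\in S^p\setminus\beta$, obtain $c^q_\xi$ from $c^p_\xi$ by Lemma \ref{extension_lem}. Every $c^q_\xi$-monochromatic edge is a $c^p_\xi$-monochromatic edge of $a^p$, and so $p\uhr\xi$ forces it out of $\dot H_\xi$.

(2) Adding an isolated vertex to a piece gives an extension, so the first set is dense by (1) with $\beta=0$. To add a coordinate $\xi$, let $c_\xi$ be a proper graded colouring of the piece.

(3) The union of the pieces is a piece extending each of them, by Lemma \ref{union_lem}. An edge that is monochromatic at coordinate $\xi$ in the union is already so in some term, whose restriction to $\xi$ forces it out of $\dot H_\xi$. The required strategy is to take unions at limit stages.

(4) There are $\lambda$ pieces, and $\lambda^{<\theta}=\lambda$. This gives the bound on the size. By the $\Delta$-system lemma, among any $\lambda^+$ conditions there are two, $p$ and $q$, with the same piece and the same colourings at all coordinates in $S^p\cap S^q$. Taking all the colourings of $p$ and $q$ together gives a common extension.
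\end{proof}

Let $\bb P=\bb P_{\lambda^+}$, a poset of size $\lambda^+$. By Lemma \ref{basic_lem}(4), every nice $\bb P$-name for a subset of a ground model set of size $\lambda$ is a $\bb P_\alpha$-name for some $\alpha<\lambda^+$. For each such $\alpha$, there are at most $2^\lambda=\lambda^+$ nice $\bb P_\alpha$-names for subsets of $[W]^2$. By the usual bookkeeping, we may therefore arrange that every nice $\bb P$-name $\dot X$ for a subset of $[W]^2$ is treated at some stage $\xi$ at which it is a $\bb P_\xi$-name. At that stage, $\dot H_\xi$ is forced to equal $\dot X$ if $\dot X$ is a set of edges of $\dot G$ with no $g$-cycle, and to be empty otherwise.

\begin{cor}\label{persistent_cor}
$\bb P$ forces that $\dot G$ is a $g$-persistent graph on $W$.
\end{cor}

\begin{proof}
In the extension, every finite subgraph of $G$ lies in a piece, so $G$ has no odd cycle of length less than $g$. A subgraph without a $g$-cycle equals $H_\xi$ for some $\xi<\lambda^+$. By Lemma \ref{basic_lem}(2), the union of the functions $c^p_\xi$, for $p$ in the generic filter, maps $W$ into $\omega\times\omega$. By (P3), it is a proper colouring of $H_\xi$.
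\end{proof}

\section{The chromatic number of the generic graph}\label{chromatic_section}

We now come to the main step. The usual way to bound the chromatic number of a generic graph from below is to amalgamate two isomorphic conditions, adding an edge between a vertex $v$ and its twin $w$. Here $v$ and $w$ have the same colour at every coordinate $\eta$ common to the two conditions. The amalgamation is therefore blocked if the new edge can belong to one of the corresponding graphs $H_\eta$. We show that the same $\eta$ cannot block it $k$ times.

\begin{thm}\label{chromatic_thm}
For every $\alpha<\lambda^+$, the poset $\bb P_\alpha$ forces that $\dot G$ has no proper colouring with $\theta$ colours.
\end{thm}

\begin{proof}
Suppose that $p^*\in\bb P_\alpha$ forces that $\dot f:W\to\theta$ is a proper colouring of $\dot G$. Fix an injection $\iota:\alpha\to\lambda$. For $q\in\bb P_\alpha$, let $D(q)$ consist of the elements of $\iota[S^q]$ and all coordinates of the vertices in $V^q$. Thus $D(q)\in[\lambda]^{<\theta}$.

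A \emph{pointed condition} is a pair $(q,x)$ such that $q\leq p^*$, $x\in V^q$, and $q$ decides $\dot f(x)$. Two pointed conditions $(q,x)$ and $(q',x')$ are \emph{similar} if there is an order isomorphism $\pi:D(q)\to D(q')$ which, acting on tuples coordinatewise, has the following properties.
\begin{enumerate}[(S1)]
\item $\pi$ is an isomorphism from $a^q$ to $a^{q'}$, $\pi(x)=x'$, and $q$ and $q'$ force the same value for $\dot f(x)$ and $\dot f(x')$, respectively.
\item $\pi$ maps $\iota[S^q]$ onto $\iota[S^{q'}]$.
\item Whenever $\eta\in S^q$, $\eta'\in S^{q'}$ and $\pi(\iota(\eta))=\iota(\eta')$,
\begin{enumerate}[(a)]
\item $c^{q'}_{\eta'}(\pi(y))=c^q_\eta(y)$ for all $y\in V^q$;
\item for each edge $yz$ of $a^q$, we have $q\uhr\eta\Vdash yz\in\dot H_\eta$ if and only if $q'\uhr\eta'\Vdash\pi(y)\pi(z)\in\dot H_{\eta'}$;
\item $q\uhr\eta$ forces that $x$ has no lower neighbour in $\dot H_\eta$ if and only if $q'\uhr\eta'$ forces that $x'$ has no lower neighbour in $\dot H_{\eta'}$.
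\end{enumerate}
\end{enumerate}
By transferring these data from $D(q)$ to its order type, we can code each similarity class by an element of $H(\theta)$.

Let $\Omega$ be a sufficiently large regular cardinal. Using $\theta^{<\theta}=\theta$, choose elementary submodels $M_0\in M_1\in\dots\in M_{k-1}$ of $H(\Omega)$, each of size $\theta$, containing $\theta+1$ as a subset, and closed under sequences of length less than $\theta$. We require that $\bb P_\alpha$, $\langle\dot H_\xi\mid\xi<\alpha\rangle$, $\dot f$, $\iota$ and $p^*$ belong to $M_0$. Since $H(\theta)\subseteq M_0$, every similarity class belongs to $M_0$. Put
\[
 v_i=M_i\cap\lambda\quad(i<k),\qquad v=(v_0,\dots,v_{k-1})\in W.
\]
Every subset of $v_i$ of size less than $\theta$ belongs to $M_i$ and is bounded in $v_i$.

\begin{clm}\label{twin_clm}
For every pointed condition $(q,v)$, there is a similar pointed condition $(q',w)$ such that the isomorphism $\pi:D(q)\to D(q')$ satisfies the following.
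\begin{enumerate}[(T1)]
\item $D(q)\cap D(q')=D(q)\cap v_0$, and $\pi$ is the identity on this set.
\item $\pi$ maps $D(q)\cap v_{i+1}$ into $v_i$ for all $i\leq k-2$.
\item $v\lhd w$.
\end{enumerate}
\end{clm}

\begin{proof}
Write $D=D(q)$, and let $s:\gamma_k\to D$ be its increasing enumeration. For $i<k$, define $\gamma_i$ by $s(\gamma_i)=v_i$. Let $\mc D_k$ be the set of increasing enumerations of the sets $D(q')$, where $(q',x')$ ranges over the similarity class of $(q,v)$. By downward recursion on $i<k$, let $\mc D_i$ be the set of all $t:\gamma_i\to\lambda$ such that, for every $\beta<\lambda$, some $t'\in\mc D_{i+1}$ extends $t$ and has $t'(\gamma_i)>\beta$. All the sets $\mc D_i$ belong to $M_0$.

We show by downward induction that $s\uhr\gamma_i\in\mc D_i$. This holds for $i=k$. If $i<k$, then $s\uhr\gamma_i\in M_i$. Were it not in $\mc D_i$, there would be a witness $\beta\in M_i\cap\lambda$ to this. But $s\uhr\gamma_{i+1}\in\mc D_{i+1}$ and $s(\gamma_i)=v_i>\beta$.

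Let $t_0=s\uhr\gamma_0$. Given $t_i\in\mc D_i\cap M_i$ with $i\leq k-2$, use elementarity to extend it to some $t_{i+1}\in\mc D_{i+1}\cap M_i$ with $t_{i+1}(\gamma_i)>\sup(D\cap v_i)$. The range of $t_{i+1}$ is a subset of $v_i$. Finally, extend $t_{k-1}$ to some $t_k\in\mc D_k$ with $t_k(\gamma_{k-1})>\sup D$.

Let $(q',w)$ be similar to $(q,v)$, with $D(q')$ enumerated by $t_k$. Then $\pi$ fixes $D\cap v_0$ pointwise. For $i\leq k-2$, it maps $D\cap[v_i,v_{i+1})$ into the open interval $(\sup(D\cap v_i),v_i)$. It maps $D\setminus v_{k-1}$ above $\sup D$. Since $w=\pi(v)$, clauses (T1)--(T3) follow.
\end{proof}

For the next two claims, let $q$, $q'$, $w$ and $\pi$ be as in Claim \ref{twin_clm}. Write $a=a^q$ and $a'=a^{q'}$, and let $b$ be the graph $a\cup a'$ with the edge $vw$ added.

\begin{clm}\label{amalgam_clm}
The graph $b$ is a piece extending both $a$ and $a'$.
\end{clm}

\begin{proof}
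Let $R=V_a\cap V_{a'}$. By (T1), we have $R=\{x\in V_a\mid x_{k-1}<v_0\}$, and $\pi$ fixes $R$ pointwise. In particular, $a$ and $a'$ agree on $R$, and neither $v$ nor $w$ is in $R$. So $a$ and $a'$ are induced subgraphs of $b$. By Observation \ref{pattern_obs}(1), $R$ is closed under lower neighbours in $a$, and hence also in $a'$. By the same observation, every $x\in a[v]$ has $x_0\geq v_0$, so
\begin{equation}\label{fresh_eq}
 a[v]\cap V_{a'}=\emptyset.
\end{equation}

Let $\sigma:V_b\to V_a$ be the identity on $V_a$ and $\pi^{-1}$ on $V_{a'}$. It is a homomorphism from $a\cup a'$ to $a$. Thus $a\cup a'$ is countably chromatic, and giving $w$ a new colour shows that $b$ is too. An odd cycle in $a\cup a'$ is mapped by $\sigma$ to a closed walk in $a$ of the same odd length, so its length is at least $g$.

Consider next a cycle through the edge $vw$. The rest of the cycle is a path from $v$ to $w$ in $a\cup a'$, which must meet $R$. No coordinate of $v$ is below $v_0$, while all $k$ coordinates of each member of $R$ are. By Observation \ref{pattern_obs}(2), the distance from $v$ to $R$ in $a$ is at least $k$. Applying $\pi$, so is the distance from $w$ to $R$ in $a'$. The cycle therefore has length at least $2k+1$, and $b$ is a piece.

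Since $R$ is closed under lower neighbours on both sides, the cones in $b$ are as follows. For $x\in V_a$, we have $b[x]=a[x]$. For $y\in V_{a'}$, we have $b[y]=a'[y]\cup a[v]$ if $w\in a'[y]$, and $b[y]=a'[y]$ otherwise. Note also that
\[
 a[x]\cap R=a'[\pi(x)]\cap R\qquad\text{for all }x\in V_a.
\]

We check that $b\leq a$. Clause (E1) is immediate and (E3) is vacuous. Clause (E2) is trivial for vertices of $a$. For the other vertices, it follows from
\[
 b[\pi(x)]\cap V_a\subseteq a[x]\cup a[v].
\]

We check that $b\leq a'$. Clause (E1) follows from \eqref{fresh_eq}, and gives (E2) for vertices of $a'$. For $x\in V_a$, we have $b[x]\cap V_{a'}\subseteq a'[\pi(x)]$, which completes (E2). A vertex $x$ to which (E3) applies lies in $a[v]$. Its lower neighbours lie in $a[v]$ and hence outside $V_{a'}$. It is not a lower neighbour of a member of $R$, because $x\notin R$. So its only possible neighbour in $V_{a'}$ is $w$.
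\end{proof}

If $\eta\in S^q\cap S^{q'}$, then $\pi$ fixes $\iota(\eta)$ by (T1). Thus (S3) applies with $\eta'=\eta$.

\begin{clm}\label{block_clm}
There are $\eta\in S^q\cap S^{q'}$ and $r\in\bb P_\eta$ such that $r$ extends both $q\uhr\eta$ and $q'\uhr\eta$, $vw$ is an edge of $a^r$, and $r\Vdash vw\in\dot H_\eta$.
\end{clm}

\begin{proof}
For each $\xi\in S^q\cup S^{q'}$, we define a graded colouring $c_\xi$ of $b$. If $\xi\in S^q\cap S^{q'}$, let $c_\xi=c^q_\xi\cup c^{q'}_\xi$. By (S3)(a), this is a function and $c_\xi(v)=c_\xi(w)$, so it is graded. If $\xi$ belongs to only one of $S^q$ and $S^{q'}$, extend the given colouring to $b$ by Claim \ref{amalgam_clm} and Lemma \ref{extension_lem}. Let $r^*=(b,\langle c_\xi\mid\xi\in S^q\cup S^{q'}\rangle)$.

If $r^*$ were a condition, it would extend $q$ and $q'$. It would then force that $vw$ is an edge of $\dot G$ and that $\dot f(v)=\dot f(w)$, contrary to the choice of $p^*$. So there is a least coordinate $\eta$ at which (P3) fails. By minimality, $r^*\uhr\eta$ is a condition, and it extends $q\uhr\eta$ and $q'\uhr\eta$.

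Hence $r^*\uhr\eta$ forces out of $\dot H_\eta$ every $c^q_\eta$-monochromatic edge of $a$ if $\eta\in S^q$, and every $c^{q'}_\eta$-monochromatic edge of $a'$ if $\eta\in S^{q'}$. If $\eta$ is in only one of the two sets, there are no other $c_\eta$-monochromatic edges, and (P3) holds. So $\eta$ is in both, and the only remaining monochromatic edge is $vw$. As (P3) fails, some $r\leq r^*\uhr\eta$ forces $vw\in\dot H_\eta$.
\end{proof}

Say that a condition $q$ is \emph{prepared at} $\eta<\alpha$ if one of the following holds:
\begin{itemize}
\item $q\uhr\eta$ forces that $v$ has no lower neighbour in $\dot H_\eta$;
\item there is an edge $u\to v$ of $a^q$ such that $q\uhr\eta\Vdash uv\in\dot H_\eta$.
\end{itemize}
By Lemma \ref{basic_lem}(1), the conditions prepared at $\eta$ form a dense open set.

We now build a continuous decreasing sequence $\langle q_\zeta\mid\zeta<\theta\rangle$ in $\bb P_\alpha$. Choose $q_0$ so that $(q_0,v)$ is a pointed condition, and take unions at limit stages. Given $q_\zeta$, apply Claims \ref{twin_clm} and \ref{block_clm} to $(q_\zeta,v)$ to obtain $q'_\zeta$, $w^\zeta$, $\pi_\zeta$, $\eta_\zeta$ and $r_\zeta$. By Lemma \ref{basic_lem}(1) and (3), we can choose $q_{\zeta+1}\leq q_\zeta$ such that
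\begin{itemize}
\item $q_{\zeta+1}\uhr\eta_\zeta\leq r_\zeta$;
\item $q_{\zeta+1}$ is prepared at every element of $S^{q_\zeta}$.
\end{itemize}
Note that $q_{\zeta+1}$ is only required to extend the twin $q'_\zeta$ below the coordinate $\eta_\zeta$.

If $\zeta$ is a limit ordinal, then $\eta_\zeta\in S^{q_\zeta}=\bigcup_{\zeta'<\zeta}S^{q_{\zeta'}}$, and $q_\zeta$ is prepared at $\eta_\zeta$. Each $S^{q_{\zeta'}}$ has size less than $\theta$. By Fodor's lemma, there are therefore a single coordinate $\eta$ and limit ordinals $\zeta_0<\dots<\zeta_{k-1}<\theta$ with $\eta_{\zeta_j}=\eta$ for all $j<k$.

An \emph{$\eta$-walk} of a condition $p$ is a walk in $a^p$ all of whose edges are forced into $\dot H_\eta$ by $p\uhr\eta$. It remains an $\eta$-walk of any condition whose restriction to $\eta$ extends $p\uhr\eta$. By (S3)(b), $\pi_{\zeta_j}$ maps $\eta$-walks of $q_{\zeta_j}$ to $\eta$-walks of $q'_{\zeta_j}$.

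\begin{clm}\label{walk_clm}
For each $j<k$, the condition $q_{\zeta_j}$ has an $\eta$-walk of length $j+1$ from $v$ to a vertex whose last coordinate is less than $v_{k-1-j}$.
\end{clm}

\begin{proof}
We argue by induction on $j$. The condition $q_{\zeta_0}$ is prepared at $\eta$. Suppose that its restriction to $\eta$ forces that $v$ has no lower neighbour in $\dot H_\eta$. By (S3)(c), $q'_{\zeta_0}\uhr\eta$ forces the same about $w^{\zeta_0}$. But its extension $r_{\zeta_0}$ forces that $v$ is such a neighbour. So the second alternative holds, and it gives an $\eta$-walk of length one from $v$ to some $u\lhd v$. We have $u_{k-1}<v_{k-1}$, as required.

Suppose that $j\leq k-2$ and that we have such a walk for $q_{\zeta_j}$. Its image under $\pi_{\zeta_j}$ is an $\eta$-walk of $q'_{\zeta_j}$ starting at $w^{\zeta_j}$. By (T2), the image ends at a vertex whose last coordinate is less than $v_{k-2-j}$. Put the edge $vw^{\zeta_j}$ in front of it. The result is an $\eta$-walk of $r_{\zeta_j}$ of length $j+2$, and hence an $\eta$-walk of $q_{\zeta_{j+1}}$.
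\end{proof}

Let $\zeta=\zeta_{k-1}$. By Claim \ref{walk_clm}, $q_\zeta$ has an $\eta$-walk of length $k$ from $v$ to a vertex $u$ all of whose coordinates are below $v_0$. By (T1), $\pi_\zeta(u)=u$, so $q'_\zeta$ has an $\eta$-walk of length $k$ from $w^\zeta$ to the same vertex $u$. Together with the edge $vw^\zeta$, these form a closed $\eta$-walk of $r_\zeta$ of length $2k+1=g$.

A closed walk of odd length contains an odd cycle of at most that length, and a piece has no odd cycle shorter than $g$. Thus $r_\zeta$ forces that $\dot H_\eta$ contains a $g$-cycle. This contradicts the choice of $\dot H_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local_thm}]
Force with $\bb P$. By Corollary \ref{persistent_cor}, the generic graph $G$ is $g$-persistent. Any function from $W$ to $\theta$ in the extension is added by some $\bb P_\alpha$ with $\alpha<\lambda^+$, so $\chi(G)>\theta$ by Theorem \ref{chromatic_thm}. In particular $|W|>\theta$ in the extension, so $\lambda$ is not collapsed and $\chi(G)=|W|=\theta^+$. All other cardinals are preserved by Lemma \ref{basic_lem}(3) and (4).
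\end{proof}

\section{Persistent graphs of arbitrarily large chromatic number}\label{global_section}

To obtain all the examples in one model, we apply Theorem \ref{local_thm} at a widely spaced class of cardinals. The later stages are then too highly closed to add subgraphs to the earlier graphs.

\begin{proof}[Proof of Theorem \ref{global_thm}]
Start with a model of $V=L$, so that GCH holds and all choices below can be made definably. We define an Easton-support iteration $\langle\bb R_\alpha,\dot{\bb Q}_\alpha\mid\alpha\in\mathrm{Ord}\rangle$ and cardinals $\theta_\alpha$.

Given $\bb R_\alpha$, let $\mu_\alpha$ be the least infinite cardinal that is at least $|\bb R_\alpha|$ and at least $\theta_\beta^{++}$ for all $\beta<\alpha$. Let $\theta_\alpha=\mu_\alpha^+$. By counting nice names, $\bb R_\alpha$ forces that $\theta_\alpha$ satisfies the hypotheses of Theorem \ref{local_thm}. Write $\alpha=\delta+n$, where $\delta$ is zero or a limit ordinal and $n<\omega$, and put $g_\alpha=2n+5$. Let $\dot{\bb Q}_\alpha$ name the poset given by Theorem \ref{local_thm} for $\theta_\alpha$ and $g_\alpha$, and let $G_\alpha$ be the graph that it adds.

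We use two standard facts about such iterations (see \cite[Section 7]{Cummings} and \cite[Chapter 2]{Friedman}). First, $|\bb R_\beta|<\theta_\beta$ and all iterands from stage $\beta$ onwards are $\theta_\beta$-strategically closed, so the part of the iteration from $\beta$ onwards is $\theta_\beta$-strategically closed in $V^{\bb R_\beta}$. Second, a class iteration which factors in this way for arbitrarily large $\theta_\beta$, with definable strategies, preserves ZFC.

Since $\theta_{\alpha+1}>\theta_\alpha^+$, the iteration after stage $\alpha$ adds no sequences of ordinals of length $\theta_\alpha^+$. In particular, it adds no subgraphs or vertex colourings of $G_\alpha$. So in the final model, $G_\alpha$ is still $g_\alpha$-persistent and has size and chromatic number $\theta_\alpha^+$. Every odd $g\geq 5$ equals $g_\alpha$ for a proper class of $\alpha$, and the theorem follows.
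\end{proof}

A $5$-persistent graph has no uncountably chromatic subgraph omitting the pentagon. Hence, in this model, Problem \ref{eh_prob} has a negative answer for all $r\geq 5$ and all uncountable $\mf m$.

\begin{cor}
The iteration above preserves strongly inaccessible cardinals. In the final model, for every strongly inaccessible $\kappa$ and every odd $g\geq 5$, there is a $g$-persistent graph of size and chromatic number $\kappa$.
\end{cor}

\begin{proof}
If $\kappa$ is strongly inaccessible in the ground model, then $\langle\theta_\alpha\mid\alpha<\kappa\rangle$ is a cofinal sequence in $\kappa$. For each $\alpha<\kappa$, the iteration consists of a poset of size less than $\kappa$ followed by a $\theta_\alpha$-strategically closed one. So $\kappa$ remains regular and a strong limit.

Conversely, a strongly inaccessible cardinal $\kappa$ of the final model is strongly inaccessible in the ground model. The disjoint union of the graphs $G_\alpha$ with $\alpha<\kappa$ and $g_\alpha=g$ is as required.
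\end{proof}

We end with two properties of persistent graphs. The first shows that our examples rule out the avoidance of every longer cycle as well.

\begin{prop}
Let $H$ be an uncountably chromatic subgraph of a $g$-persistent graph. Then the lengths of the cycles of $H$ are exactly the even numbers $\ell\geq 4$ and the odd numbers $\ell\geq g$.
\end{prop}

\begin{proof}
Even cycles are provided by Fact \ref{eh_fact}(2), and there are no odd cycles shorter than $g$. Let $\ell=g+2m$ and $n=g+m$. Let $H'$ consist of the edges of $H$ that lie in a copy of $K_{n,n}$ in $H$. The remaining edges form a countably chromatic graph by Fact \ref{eh_fact}(2). The union of two countably chromatic graphs is countably chromatic, so $H'$ is uncountably chromatic and contains a $g$-cycle.

Take an edge $xy$ of this cycle and a copy of $K_{n,n}$ in $H$ containing it. This copy has a path of length $2m+1$ from $x$ to $y$ whose inner vertices avoid the cycle. Replacing $xy$ by this path gives an $\ell$-cycle.
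\end{proof}

The second concerns edge colourings of the kind studied in \cite{LS}. On a persistent graph, avoiding monochromatic cycles of one odd length takes as many colours as avoiding them all.

\begin{prop}\label{edge_prop}
Let $G$ be $g$-persistent and let $\mu$ be an infinite cardinal. The following are equivalent.
\begin{enumerate}
\item The edges of $G$ have a $\mu$-colouring with no monochromatic $g$-cycle.
\item The edges of $G$ have a $\mu$-colouring with no monochromatic odd cycle.
\item $\chi(G)\leq 2^\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (2) implies (1). Under (1), each colour class has a proper countable vertex colouring, and the product of these shows that $\chi(G)\leq\aleph_0^\mu=2^\mu$. Under (3), properly colour the vertices by functions from $\mu$ to $2$, and colour each edge by the first place where the two functions differ. Every colour class is then bipartite.
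\end{proof}

\section{Open problems}\label{problem_section}

The main case left open is $g=3$.

\begin{prob}\label{triangle_prob}
Is it consistent that there are $3$-persistent graphs of arbitrarily large chromatic number?
\end{prob}

An argument of R\"odl \cite{Rodl} (see also \cite{KS}) shows what such examples would have to look like. Suppose that $G$ is $3$-persistent, $\mu$ is infinite, and the neighbourhood of every vertex is $\mu$-colourable. Well-order the vertices, and give each edge $xy$ with $x<y$ the colour that $x$ has in the neighbourhood of $y$. No triangle is monochromatic, so $\chi(G)\leq 2^\mu$ by Proposition \ref{edge_prop}. An example for Problem \ref{triangle_prob} must therefore contain smaller examples in its neighbourhoods, at every scale of the beth hierarchy. The graphs constructed here have independent neighbourhoods, and each is obtained without reference to the smaller ones.

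Our forcing makes $2^\theta=\theta^{++}$, which suggests the next question.

\begin{prob}
Is the statement in Theorem \ref{global_thm} consistent with GCH? Does it hold in $L$?
\end{prob}

Finally, one can try to replace the cycle by other finite graphs.

\begin{prob}
Let $F$ be a finite triangle-free graph. Is it consistent that there are graphs of arbitrarily large chromatic number in which every uncountably chromatic subgraph contains $F$?
\end{prob}

\end{document}
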